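# The exact minimax rate for disclosure risk assessment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of the number of sample uniques that are also population uniques, when the sample has Poisson size with mean $n$ and the population is $1+\lambda$ times as large. We determine the minimax risk up to universal constants, for all $n\ge3$ and all $\lambda>0$. We also find its exact asymptotic constant as $\lambda\to\infty$. The same method closes the logarithmic gap in the unseen species problem.

## 1. Introduction

Let $P=(p_j)$ be an unknown distribution on $\mathbb N$. We observe $\mathrm{Poi}(n)$ independent draws from $P$. The rest of the population consists of $\mathrm{Poi}(\lambda n)$ further draws. With $x_j=np_j$, the observed counts $Y_j\sim\mathrm{Poi}(x_j)$ and the unobserved counts $Y_j'\sim \mathrm{Poi}(\lambda x_j)$ are all independent. The disclosure risk and its normalized minimax risk are
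$$\tau_1=\sum_j\mathbf 1\{Y_j=1,\ Y'_j=0\},\qquad \mathcal E(\lambda,n)=\inf_{\hat\tau}\sup_P n^{-2}\,\mathbb E(\hat\tau-\tau_1)^2 .$$
Throughout,
$$s=1+\lambda,\qquad L=\log n,\qquad \delta=1-\frac2s=\frac{\lambda-1}{\lambda+1}.$$

### Previous results

Camerlenghi, Favaro, Naulet and Panero [2] proved that $\mathcal E=O(1/n)$ for fixed $\lambda<1$, and that
$$\mathcal E\lesssim n^{-\frac35\log_3(1+2/\lambda)}\quad(\lambda\ge1),\qquad 
\mathcal E\gtrsim \frac sL\Big(\frac{\sqrt L}{ns}\Big)^{e^2/s}\quad(e^2<s\le L).$$
They also proved $\mathcal E\gtrsim1$ for $s>L$. For a 10% sample, the two exponents of $1/n$ are $0.11$ and $0.74$. I know of no better bounds stated for $\tau_1$.

More is known about the related problem of predicting the number $U=\sum_j\mathbf 1\{Y_j=0,\ Y_j'>0\}$ of unseen species. Let $\mathcal U(\lambda,n)$ be its minimax risk, normalized by $n^2$. Improving on Orlitsky, Suresh and Wu [5], Polyanskiy and Wu [6] found the exponent for fixed $\lambda>1$:
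$$n^{-2/s}L^{-4}\lesssim_\lambda\mathcal U\lesssim_\lambda n^{-2/s}L^4 .$$
(Their preprint has $L^{-2}$ on the left. Eriksson [3] reads this as a misprint, and Theorem 3 below rules it out.) Eriksson [3] improved the upper bound to $n^{-2/s}L^{-2+1/s}$.

The exponent $2/s$ is therefore to be expected for $\tau_1$ too. The new results below are the exact order, its uniformity in $\lambda$, and the sharp constants.

### New results

**Theorem 1.** For all $n\ge3$ and $\lambda>0$, with universal implied constants and the convention $1/0=\infty$,
$$\mathcal E(\lambda,n)\asymp
\begin{cases}
\dfrac\lambda n\,\min\Big\{\dfrac1{1-\lambda},\,L\Big\},&0<\lambda\le1,\\[3mm]
\Big(\dfrac Ln\Big)^{2/(1+\lambda)}\min\Big\{1,\ \dfrac1{(\lambda-1)\sqrt L},\ \dfrac1{(\lambda-1)^3L}\Big\},&1\le\lambda\le2,\\[3mm]
\Big(\dfrac Ln\Big)^{2/(1+\lambda)}\min\Big\{1,\ \dfrac\lambda L\Big\},&\lambda\ge2.
\end{cases}$$
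The rate is attained by explicit linear estimators.

For fixed $\lambda$, the rate is thus $1/n$ if $\lambda<1$, it is $(\log n)/n$ if $\lambda=1$, and it is
$$n^{-2/(1+\lambda)}(\log n)^{-(\lambda-1)/(\lambda+1)}\qquad\text{if }\lambda>1.$$

For $\sigma>0$, define the error of best band-limited approximation of the Gaussian,
$$A(\sigma)=\inf_\kappa\ \sup_{u\in\mathbb R}\Big|e^{-u^2}-\int\kappa(v)\cos(2uv)\,dv\Big|,$$
where $\kappa$ ranges over even functions in $C_c^\infty(-\sigma,\sigma)$. Put $A(0)=1/2$.

**Theorem 2.** Let $n\to\infty$ and $\lambda=\lambda_n\to\infty$.

(a) If $L/\lambda\to c\in[0,\infty)$, then $\mathcal E(\lambda,n)\to A(\sqrt c)^2>0$.

(b) If $L/\lambda\to\infty$, then
$$\mathcal E(\lambda,n)\sim\frac{\lambda}{4\pi\log n}\Big(\frac{\log n}n\Big)^{2/(1+\lambda)}.$$

**Theorem 3.** For fixed $\lambda>1$ and large $n$,
$$\mathcal U(\lambda,n)\asymp_\lambda n^{-2/(1+\lambda)}(\log n)^{-3+2/(1+\lambda)}.$$

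The proofs use the variable $u=\sqrt x$, in which a classical Hermite identity turns the problem into a form of Gaussian deconvolution. Optimal estimators keep the frequencies below $V\approx\sqrt{\log n}$. Least favourable priors differ only above $V$. The comparison of two product priors follows [2, 6].

**Conventions.** Implied constants are universal, except in Section 6. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Fix a nonnegative $\beta\in C_c^\infty(0,1)$ with $\int\beta=1$. Put
$$M=\min\{L,\ \sqrt L/\delta_+,\ \delta_+^{-3}\}\in[1,L].$$
For $1\le\lambda\le2$, the rate in Theorem 1 is of order $(L/n)^{2/s}M/L$. Also $M^{|\delta|}\asymp1$ whenever $\delta\ge-1/L$, because $\delta^{-3\delta}$ is bounded on $(0,1)$ and $L^{1/L}$ is bounded.

## 2. Poisson mixtures and Hermite functions

Let $\pi_k(x)=e^{-x}x^k/k!$. Let $\phi_k$ be the Hermite function $H_{2k}(v)e^{-v^2/2}$, normalized in $L^2(\mathbb R)$. The $\phi_k$ form an orthonormal basis of the even functions, and
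$$\mathcal H\phi_k=\Lambda_k\phi_k,\qquad \mathcal H=-\frac{d^2}{dv^2}+v^2,\qquad\Lambda_k=4k+1.$$
Put $\gamma_k=\phi_k(0)$, so that $\gamma_k^2=\pi^{-1/2}4^{-k}\binom{2k}k$. By Stirling's formula,
$$\gamma_k^2\asymp\pi_k(k)\asymp\Lambda_k^{-1/2}.\tag{1}$$

We use the following estimate of Askey–Wainger and Muckenhoupt [1, 4]. For $v^2\le2\Lambda_k$ one has $|\phi_k(v)|\le C(|v^2-\Lambda_k|+\Lambda_k^{1/3})^{-1/4}$, and otherwise $|\phi_k(v)|\le Ce^{-cv^2}$. In particular,
$$|\phi_k(v)|\lesssim\min\{1,\ |v^2-\Lambda_k|^{-1/4}\}.\tag{2}$$

The explicit formula
$$\frac{H_{2k}(v)}{H_{2k}(0)}=\sum_{m\le k}\frac{k!}{(k-m)!}\frac{(-4v^2)^m}{(2m)!}$$
and the factorial moments of the Poisson law give the classical generating function
$$\sum_{k\ge0}\frac{\pi_k(u^2)}{\gamma_k}\,\phi_k(v)=e^{-v^2/2}\cos(2uv).\tag{3}$$
The coefficients are summable, so the series also converges in $L^2(dv)$. We shall also use
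$$e^{-su^2}=\int w(v)\cos(2uv)\,dv,\qquad w(v)=(\pi s)^{-1/2}e^{-v^2/s}.\tag{4}$$

### Linear estimators

For even $G\in C_c^\infty(\mathbb R)$, put
$$c_k=\langle G,\phi_k\rangle,\qquad a_k=c_k/\gamma_k,\qquad \hat\tau_G=\sum_{j:\,Y_j\ge1}Y_j\,a_{Y_j-1}.$$
For $Y\sim\mathrm{Poi}(x)$, identity (3) gives
$$\mathbb E[Ya_{Y-1}]=x\sum_k\pi_k(x)a_k=x\int G(v)e^{-v^2/2}\cos(2v\sqrt x)\,dv.$$
Similarly, $\mathbb E[Y^2a_{Y-1}^2]=x\sum_k\pi_k(x)(k+1)a_k^2$. We have $\sum_jx_j=n$, $\mathbb E\tau_1=\sum_jx_je^{-sx_j}$ and $\operatorname{Var}\tau_1\le n$. Hence
$$\sup_Pn^{-2}\,\mathbb E(\hat\tau_G-\tau_1)^2\le b(G)^2+\frac{2Q(G)+2}n,\tag{5}$$
where
$$b(G)=\sup_u\Big|\int\big(w-Ge^{-v^2/2}\big)\cos(2uv)\,dv\Big|,\qquad Q(G)=\sup_x\sum_k\pi_k(x)(k+1)a_k^2 .$$

The inequality $\log y\le y-1$ gives $\pi_k(x)\le\pi_k(k)e^{-(\sqrt k-\sqrt x)^2}$. Using (1) and writing $R=\sqrt{4x+1}$, we obtain
$$Q(G)\lesssim\sup_{R\ge1}\sum_k\Lambda_k\,e^{-(\sqrt{\Lambda_k}-R)^2/4}c_k^2\ \le\ \langle\mathcal HG,G\rangle=\|G'\|_2^2+\|vG\|_2^2.\tag{6}$$

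### Elementary ranges

Let $P$ be uniform on $\lceil ns\rceil$ cells, so that $x_j=x\in[1/(2s),1/s]$. The expected conditional variance of $\tau_1$ given the sample is $ne^{-sx}(1-e^{-\lambda x})$. Therefore
$$\mathcal E\gtrsim\min\{\lambda,1\}/n.\tag{7}$$

For $\lambda<1$, take the unbiased estimator of [2], which has coefficients $a_k=(-\lambda)^k$. The errors of the individual cells are independent and centred. Cell $j$ has error variance at most $x_j\big(\lambda+\sup_{k\ge1}(k+1)\lambda^{2k}\big)$. Since $(k+1)\lambda^k\le1/(1-\lambda)$,
$$\mathcal E\le\frac{2\lambda}{(1-\lambda)n}.\tag{8}$$

The zero estimator has normalized risk at most $1+1/n$. Together, these bounds prove Theorem 1 when $\lambda\le1/2$ or $n$ is bounded. They also prove its upper bound when $\lambda\le1-1/L$. From now on, $\lambda\ge1/2$ and $n$ exceeds a large universal constant.

## 3. The upper bound in Theorem 1

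The function $we^{v^2/2}$ would formally give zero bias. We truncate its second primitive and then differentiate twice. This produces cancellation against the Hermite functions whose turning point is near the cutoff.

**Lemma 4.** Let $V\ge1$, $K\ge0$ and $1/(2V)\le h\le V/(K+1)$. Let $G_0$ be smooth and even, with
$$|G_0^{(j)}(v)|\le Bh^{-j}e^{-(V-v)_+/(2h)}\qquad(j=0,1,2;\ \ 0\le v\le V+(K+1)h).\tag{9}$$
Define
$$g(v)=\chi\Big(\frac{|v|-V}h-K\Big)\int_0^v(v-y)G_0(y)\,dy,\qquad G=g''.$$
Then $G=G_0$ for $|v|\le V+Kh$, $G=0$ for $|v|\ge V+(K+1)h$, and $|G|\lesssim(1+K)^2B$. Moreover,
$$Q(G)\le C_KB^2\min\{V^2,\ V^2h,\ V^3h^3\}.$$

*Proof.* Integrate (9) twice and apply Leibniz's rule. This gives the first three assertions, as well as
$$|g^{(j)}(v)|\le C_KBh^{2-j}e^{-t/(2h)},\qquad t=\big||v|-V\big|,\quad 0\le j\le4.$$
Note that $g$ is supported in $[-2V,2V]$. By homogeneity, assume $C_KB=1$. There are three cases, according to which term attains the minimum.

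**Case 1: $V^{-1/2}\le h\le1$.** By (6), $Q(G)\lesssim h^{-1}+V^2h\lesssim V^2h$.

**Case 2: $h\ge1$.** Fix $R\ge1$, and put $z=R^2+iR$ and $d_k=|\sqrt{\Lambda_k}-R|$. Then
$$\Lambda_k\le R^2(1+d_k)^2,\qquad R\le|\Lambda_k-z|\le R(1+d_k)^2.$$
So the sum in (6) is $\lesssim R^4\sum_kc_k^2/|\Lambda_k-z|^2$.

Let $r(v)=1/(v^2-z)$ and $F=rG$. Then $G=(\mathcal H-z)F+F''$, and Parseval's identity gives
$$R^4\sum_k\frac{c_k^2}{|\Lambda_k-z|^2}\le2R^4\|F\|_2^2+2R^2\|F''\|_2^2.$$
Since $|v^2-z|\asymp(|v|+R)(1+||v|-R|)$, we have $|r'|+|r''|\lesssim|r|$. Also $G,G',G''$ are bounded by $1$. The right side is therefore $\lesssim R^4\int_{-2V}^{2V}|r|^2$.

If $R\le4V$, this is $\lesssim R^2\lesssim V^2$. If $R>4V$, then $|r|\lesssim R^{-2}$ on the interval, and the bound is $\lesssim V$. Thus $Q(G)\lesssim V^2$.

**Case 3: $h\le V^{-1/2}$.** By (1), $Q(G)\lesssim\sup_k\Lambda_k^{3/2}c_k^2$. It suffices to prove
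$$\Lambda_k^{3/4}|c_k|\lesssim(Vh)^{3/2}.$$

If $\Lambda_k\ge8V^2$, then (2) gives
$$|c_k|=\Lambda_k^{-1}|\langle\mathcal HG,\phi_k\rangle|\lesssim\Lambda_k^{-5/4}\|\mathcal HG\|_1\lesssim\Lambda_k^{-5/4}V^2h.$$
Hence $\Lambda_k^{3/4}|c_k|\lesssim Vh\lesssim(Vh)^{3/2}$.

If $\Lambda_k<8V^2$, we need $|c_k|\lesssim h^{3/2}$. On the support of $g$ we have $|v^2-V^2|\le3Vt\le3h^{-2}t$.

- Suppose $|\Lambda_k-V^2|\le h^{-2}$. Integration by parts gives $c_k=\int g\,(v^2-\Lambda_k)\phi_k$. By (2),
$$|c_k|\lesssim\int_0^\infty h^2e^{-t/(2h)}\big(h^{-2}(1+3t)\big)^{3/4}dt\lesssim h^{3/2}.$$
- Suppose $|\Lambda_k-V^2|>h^{-2}$. Where $t\le1/6$ we have $|v^2-\Lambda_k|\ge h^{-2}/2$, so $|\phi_k|\lesssim h^{1/2}$. Elsewhere $|\phi_k|\lesssim1$. Thus
$$|c_k|\lesssim h^{3/2}+he^{-1/(12h)}\lesssim h^{3/2}.\qquad\blacksquare$$

**The estimator.** Let $\lambda\ge1-1/L$, and set
$$V^2=\log\frac n{LM}\in[L/2,L],\qquad \frac1h=\frac1V+\delta_+V,\qquad K=0,$$
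$$G_0(v)=w(v)e^{v^2/2}=(\pi s)^{-1/2}e^{\delta v^2/2}.$$

We check (9) with $B\asymp G_0(V)$. If $\delta<0$, then $h=V$ and $|\delta|V^2\le1$, so $G_0\asymp G_0(V)$ on $[0,2V]$. If $\delta\ge0$ and $0\le v\le V$, then
$$\delta(V^2-v^2)\ge\delta V(V-v)\ge(V-v)/h-1.$$
In both cases $G_0\asymp G_0(V)$ on $[V,V+h]$. The derivative bounds follow from $|\delta|V\le1/h$ and $|\delta|\le h^{-2}$.

Let $G$ be given by Lemma 4. Then $G=G_0$ on $[-V,V]$, and $|G|\lesssim G_0$ elsewhere. Therefore
$$b(G)^2\lesssim\Big(\int_V^\infty w\Big)^2\lesssim\min\{1,s/L\}\,e^{-2V^2/s}.$$
Since $h\le1/(\delta_+V)$, the lemma also gives
$$\frac{Q(G)}n\lesssim\frac{e^{\delta V^2}M}{sn}=\frac{e^{-2V^2/s}}{sL}.$$
Now $e^{-2V^2/s}=(L/n)^{2/s}M^{1-\delta}$, so (5) yields
$$\mathcal E\lesssim(L/n)^{2/s}\,M\min\{1,s/L\}+1/n.$$
For $\lambda\le1$ this is $O(L/n)$. For $\lambda\ge1$ the first term dominates, and for $\lambda\ge2$ we have $M\asymp1$. This proves the upper bound.

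## 4. The lower bound in Theorem 1

For a finite signed measure $\nu$ on $\mathbb R$, let $\|\nu\|$ be its total variation norm, and put
$$\hat\nu(v)=\int\cos(2uv)\,\nu(du),\quad q_k(\nu)=\int\pi_k(u^2)\,\nu(du),\quad T(\nu)=\int e^{-su^2}\nu(du)=\int w\hat\nu .$$
For positive measures $\rho$ and $\mu_\pm$, put
$$D(\nu,\rho)=\sum_k\frac{q_k(\nu)^2}{(k+1)q_k(\rho)},\qquad d(\mu_+,\mu_-)^2=\sum_k\frac{\big(\sqrt{q_k(\mu_+)}-\sqrt{q_k(\mu_-)}\big)^2}{k+1}.$$
If $\mu_\pm\ge a\rho$, then
$$d(\mu_+,\mu_-)^2\le D(\mu_+-\mu_-,\rho)/(4a).\tag{10}$$

### 4.1 Priors

Let $\mu$ be a finite positive measure that vanishes near $0$. For a large integer $J$, let $x_1,\dots,x_J\ge0$ be i.i.d. with
$$\mathbb E\varphi(x_1)=\frac nJ\int\varphi(u^2)\,u^{-2}\mu(du)\qquad\text{whenever }\varphi\ge0,\ \varphi(0)=0.\tag{11}$$
The remaining probability is placed at $0$. Given these variables, draw independent $Y_j\sim\mathrm{Poi}(x_j)$ and $Y_j'\sim\mathrm{Poi}(\lambda x_j)$. Put $S=\sum_{j=1}^Jx_j$ and $N'=\sum_{j=1}^JY_j$. Then
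$$\mathbb ES=n\|\mu\|,\qquad\mathbb P(Y_1=k+1)=\frac{n\,q_k(\mu)}{J(k+1)},\qquad\mathbb P(Y_1=1,Y_1'=0)=\frac{nT(\mu)}J.$$

For two such measures $\mu_\pm$, the squared Hellinger distance between the laws of $Y_1$ is $n\,d(\mu_+,\mu_-)^2/J+O(J^{-2})$ as $J\to\infty$. Squared Hellinger distance is subadditive on products. So the laws $\mathbb P_\pm$ of $(Y_1,\dots,Y_J)$ satisfy
$$\limsup_{J\to\infty}\mathrm{TV}(\mathbb P_+,\mathbb P_-)\le\sqrt n\,d(\mu_+,\mu_-).\tag{12}$$

The requirement that $\mu$ vanish near $0$ is harmless. For fixed $n$ and $\lambda$, move the mass of $(-\zeta,\zeta)$ to $\zeta$. As $\zeta\to0$, this changes $T(\mu)$, the vector $(q_k(\mu))\in\ell^1$, and hence $d$, by arbitrarily little. We make this modification without further comment.

**Lemma 5.** Let $\lambda\ge1/2$. For every nonzero finite signed measure $\nu$ and every probability measure $\rho$,
$$\mathcal E\gtrsim\frac{T(\nu)^2}{\|\nu\|^2+nD(\nu,\rho)}.$$

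*Proof.* Scale $\nu$ so that the denominator is $1$. Let $\varepsilon=1/100$ and $\mu_\pm=\frac\varepsilon2(\rho+\nu_\pm)$, where $\nu=\nu_+-\nu_-$ is the Jordan decomposition. Then $\|\mu_\pm\|\le\varepsilon$, and
$$\Delta:=|T(\mu_+)-T(\mu_-)|=\varepsilon|T(\nu)|/2.$$
By (10) and (12), $\mathrm{TV}(\mathbb P_+,\mathbb P_-)\le1/10$ for large $J$.

Add one cell with intensity $x_0=(n-S)_+$ and counts $Y_0,Y_0'$. When $S\le n$, the vector $(x_j/n)_{0\le j\le J}$ is a probability distribution.

The count $Y_0$ can be approximately simulated from the other counts. Let $\tilde Y_0\sim\mathrm{Poi}((n-N')_+)$. We have $\mathrm{TV}(\mathrm{Poi}(a),\mathrm{Poi}(b))\le|\sqrt a-\sqrt b|$ and $\mathbb E(N'-S)^2=\mathbb ES\le\varepsilon n$. So there is a coupling under which
$$\mathbb P(S>n/2\ \text{ or }\ Y_0\ne\tilde Y_0)\le2\varepsilon+\frac{\mathbb E|N'-S|}{\sqrt{n/2}}\le2\varepsilon+\sqrt{2\varepsilon}<\frac15.$$
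The variable $\tau_1$ differs by at most $1$ from a binomial variable with mean $nT(\mu_\pm)\le n$. Hence $\mathbb E(\tau_1-nT(\mu_\pm))^2\le4n$.

Let $\hat\tau$ have worst-case normalized risk $\mathcal R$. Averaging over the order of the sample, we may assume that it depends only on the counts. Evaluate it at $(\tilde Y_0,Y_1,\dots,Y_J)$ and choose the nearer of the two values $nT(\mu_\pm)$.

This is a randomized test based on $Y_1,\dots,Y_J$, so its two error probabilities sum to at least $9/10$. By Chebyshev's inequality with threshold $n\Delta/4$, each is at most $1/5+16(\mathcal R+4/n)/\Delta^2$. Thus
$$\mathcal R+4/n\ge\Delta^2/64.\tag{13}$$
Finally, $1/n\lesssim\mathcal E$ by (7). ∎

### 4.2 High frequencies are hard to detect

**Lemma 6.** Let $V,W\ge1$, and let $\rho_W$ be the Cauchy law with centre $V/2$ and scale $W$. Suppose $\hat\nu=0$ on $[-V,V]$, and put $f=e^{-v^2/2}\hat\nu$.

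(a) We have $D(\nu,\rho_V)\lesssim\|\nu\|^2e^{-V^2}/V^2$.

(b) If $f\in C_c^\infty$, then
$$D(\nu,\rho_W)\lesssim\frac W{V^2}\|f\|_2^2+\frac1{WV^4}\|(\mathcal H-V^2)f\|_2^2 .$$

*Proof.* On $[\sqrt k,\sqrt k+1]$, the function $\log\pi_k(u^2)$ has derivative at least $-4$. So $\pi_k(u^2)\gtrsim\Lambda_k^{-1/2}$ there, and
$$q_k(\rho_W)\gtrsim\Lambda_k^{-1/2}\frac W{W^2+(\sqrt{\Lambda_k}-V)^2}.$$
By (3), $q_k(\nu)=\gamma_kf_k$, where $f_k=\langle f,\phi_k\rangle$. Hence
$$D(\nu,\rho_W)\lesssim\sum_k\frac{f_k^2}{\Lambda_k}\Big(W+\frac{(\sqrt{\Lambda_k}-V)^2}W\Big).\tag{14}$$

Every even $f\in L^2$ that vanishes on $[-V,V]$ satisfies
$$\sum_kf_k^2/\Lambda_k\le\|f\|_2^2/V^2.\tag{15}$$
Indeed, let $F=\sum_{k\le m}f_k\phi_k/\Lambda_k$ and $\Sigma=\sum_{k\le m}f_k^2/\Lambda_k$. Then $\|vF\|_2^2\le\langle\mathcal HF,F\rangle=\Sigma$. Therefore $\Sigma=\langle f,F\rangle\le\|f\|_2\sqrt\Sigma/V$, which proves (15).

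For (a), use $(\sqrt{\Lambda_k}-V)^2\le\Lambda_k+V^2$ in (14). With (15), this gives $D\lesssim\|f\|_2^2/V$. Moreover $\|f\|_2^2\le\|\nu\|^2e^{-V^2}/V$.

For (b), use $(\sqrt{\Lambda_k}-V)^2\le(\Lambda_k-V^2)^2/V^2$ in (14). Then apply (15) to both $f$ and $(\mathcal H-V^2)f$. ∎

### 4.3 Choice of the perturbation

Given $\theta\in C_c^\infty(0,1)$ and $V,h>0$, let $\nu$ have density
$$\frac{2h}\pi\operatorname{Re}\Big[e^{2iuV}\int\theta(t)e^{2iuht}dt\Big].$$
Fourier inversion and two integrations by parts give
$$\hat\nu(v)=\theta\Big(\frac{|v|-V}h\Big),\qquad\|\nu\|\lesssim\|\theta\|_1+\|\theta''\|_1.\tag{16}$$

**The range $\lambda\ge2$.** Take $V^2=\log(n/L)$, $h=\min\{\sqrt s,\,s/V\}$ and $\theta=\beta$. By (16) and Lemma 6(a), $\|\nu\|^2+nD(\nu,\rho_V)\lesssim1$. On $[V,V+h]$ we have $w\ge e^{-3}w(V)$. Lemma 5 therefore gives
$$\mathcal E\gtrsim h^2w(V)^2\asymp\min\{1,s/L\}(L/n)^{2/s}.$$

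**A bound for $1/2\le\lambda\le2$.** Let $h\le1\le V$ and $\delta V^2\ge-1$. Take
$$\theta(t)=e^{(V+ht)^2/2}\beta(t),\qquad W=1+\frac1{Vh^2}.$$
Then $f(v)=\beta((|v|-V)/h)$, so
$$\|f\|_2^2\asymp h,\qquad\|(\mathcal H-V^2)f\|_2^2\lesssim(h^{-2}+V)^2h=V^2W^2h.$$
Lemma 6(b) gives $D(\nu,\rho_W)\lesssim Wh/V^2$. By (16),
$$\|\nu\|\lesssim(1+Vh)^2e^{(V+h)^2/2}\lesssim e^{V^2/2+2Vh}.$$
Also $T(\nu)=(\pi s)^{-1/2}\int e^{\delta v^2/2}f\gtrsim he^{\delta V^2/2}$. Lemma 5 yields
$$\mathcal E\gtrsim e^{\delta V^2}\min\Big\{h^2e^{-V^2-4Vh},\ \frac{V^2h}n,\ \frac{V^3h^3}n\Big\}.\tag{17}$$

**The range $1/2\le\lambda\le1$.** Take $h=1$ and $V^2=\min\{1/|\delta|,\,L/2\}$. The first entry in (17) is at least $n^{-1/2}e^{-4\sqrt L}\gtrsim L/n$. Hence $\mathcal E\gtrsim V^2/n$, as required.

**The range $1\le\lambda\le2$.** Take
$$h=\min\Big\{1,\frac1{\delta\sqrt L}\Big\},\qquad V^2=\log\frac n{LM}-4h\sqrt L\in[L/2,L].$$
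The first entry in (17) is at least $h^2LM/n\ge M/n$. The minimum of the other two is of order $\min\{Lh,L^{3/2}h^3\}/n=M/n$. Since $\delta h\sqrt L\le1$ and $M^\delta\asymp1$, we have $e^{\delta V^2}\asymp(n/L)^\delta$. Therefore
$$\mathcal E\gtrsim(n/L)^\delta M/n=(L/n)^{2/s}M/L.$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

We need a version of Lemma 5 that loses no constant.

**Lemma 7.** Let $n\to\infty$, with $V^2\le2L$ and $V^2-\log(n/L)\to\infty$. Let $\mu_\pm$ be probability measures, depending on $n$, with $\hat\mu_+=\hat\mu_-$ on $[-V,V]$. Suppose that
$$\Delta:=|T(\mu_+)-T(\mu_-)|=n^{-o(1)},\qquad \mu_\pm(|u|>n^{1/4})=o(\Delta).$$
Then $\mathcal E\ge(1-o(1))\Delta^2/4$.

*Proof.* By Lemma 6(a), $nD(\mu_+-\mu_-,\rho_V)\to0$. Replace $\mu_\pm$ by $(1-\varepsilon)\mu_\pm+\varepsilon\rho_V$, where $\varepsilon\to0$ slowly enough that (10) gives $n\,d(\mu_+,\mu_-)^2\to0$. The hypotheses are preserved, and $\Delta$ is multiplied by $1-\varepsilon$.

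Choose $\eta=o(\Delta)$ such that $n^{-1/4}+\mu_\pm(|u|>n^{1/4})=o(\eta)$. Use construction (11) with $n'=(1+\eta)n$ in place of $n$. By (12), we can choose $J$ so that $\mathrm{TV}(\mathbb P_+,\mathbb P_-)\to0$. Splitting $S$ according to whether $x_j\le\sqrt n$ gives
$$\mathbb E|S-n'|\le(n'\sqrt n)^{1/2}+2n'\mu_\pm(|u|>n^{1/4})=o(\eta n).$$
Define the two priors by $p_j=x_j/S$, with an arbitrary choice if $S=0$.

List the $N'$ observations counted by $(Y_j)$ in random order, and continue the list with fresh draws from $P$. Given $(x_j)$, this is an i.i.d. sequence from $P$. Its first $N$ entries, for an independent $N\sim\mathrm{Poi}(n)$, form a sample from our model.

With probability tending to one, $N\le N'$. On that event the sample is a function of $(Y_j)$ and independent randomness. So the laws of the sample under the two priors are at total variation distance $o(1)$.

Under either prior, $\sum_jx_je^{-sx_j}$ has mean $n'T(\mu_\pm)$ and variance at most $n'$. Also $\sup_{y\ge0}|e^{-ay}-e^{-y}|\lesssim|a-1|$ for $a$ near $1$. Consequently,
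$$\frac{\tau_1}n=\sum_jp_je^{-snp_j}+O_{\mathbb P}(n^{-1/2})=T(\mu_\pm)+O_{\mathbb P}(\eta).$$

Couple the two experiments so that the samples agree with probability tending to one. When they agree, the average of the two squared errors of any estimator is at least one quarter of the squared difference between the two targets. The claim follows. ∎

### Part (a)

For $\sigma>0$, the Hahn–Banach theorem in $C_0(\mathbb R)$ gives
$$A(\sigma)=\max\Big\{\int e^{-u^2}\nu(du):\ \|\nu\|\le1,\ \hat\nu=0\text{ on }[-\sigma,\sigma]\Big\}.$$
The measures (16) with $\theta=\beta$ show that $A(\sigma)>0$. A maximizer therefore has norm $1$ and total mass $\hat\nu(0)=0$. So $2\nu_\pm$ are probability measures, and $A(\sigma)\le1/2$.

The function $A$ is continuous. On $(0,\infty)$ this follows by dilation, which gives
$$|A(a\sigma)-A(\sigma)|\le\sup_u|e^{-a^2u^2}-e^{-u^2}|.$$
For continuity at $0$, Bernstein's inequality shows that an approximant with error at most $1$ has derivative bounded by $4\sigma$. Comparing its values at $0$ and $u>0$ gives $2A(\sigma)\ge1-e^{-u^2}-4\sigma u$. Hence $A(0+)=1/2$.

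*Lower bound.* Fix $\sigma>\sqrt c$ and a maximizer $\nu$. Let $\mu_\pm$ be the images of $2\nu_\pm$ under $u\mapsto u/\sqrt s$. Their transforms agree for $|v|\le\sigma\sqrt s$, and eventually $\sigma\sqrt s\ge\sqrt L$. Lemma 7 applies with $V=\sqrt L$ and $\Delta=2A(\sigma)$. It gives $\liminf\mathcal E\ge A(\sigma)^2$. Now let $\sigma\downarrow\sqrt c$.

*Upper bound.* If $c=0$, use the estimator $n/2$, whose normalized risk is at most $1/4+1/n$.

If $c>0$, fix $\sigma<\sqrt c$ and an even $\kappa\in C_c^\infty(-\sigma,\sigma)$. Take $G(v)=s^{-1/2}\kappa(v/\sqrt s)e^{v^2/2}$. Then $b(G)$ equals the approximation error of $\kappa$ in the definition of $A$. By (6), $Q(G)\le C_\kappa se^{\sigma^2s}=o(n)$. Apply (5), take the infimum over $\kappa$, and let $\sigma\uparrow\sqrt c$. ∎

### Part (b)

Here $s\to\infty$ and $s=o(L)$. We take $V^2=\log(n/L)\pm\sqrt s$, with the minus sign for the upper bound and the plus sign for the lower bound. Put
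$$m=\int_V^\infty w,\qquad y=\frac{us}V.$$
The substitution $v=V+st/(2V)$ gives $w(v)=w(V)e^{-t-st^2/(4V^2)}$. So, for either sign,
$$m\sim\frac{s\,w(V)}{2V},\qquad m^2\sim\frac s{4\pi L}\Big(\frac Ln\Big)^{2/s}=n^{-o(1)}.\tag{18}$$
Moreover, uniformly over functions with $|F|\le1$,
$$\int_V^\infty w(v)\,F\Big(\frac{2V(v-V)}s\Big)dv=m\Big(\int_0^\infty F(t)e^{-t}dt+o(1)\Big).\tag{19}$$
We must show that $\mathcal E\sim m^2$.

*Upper bound.* Plain truncation at $V$ has bias $2m$. We halve it by a correction in the style of Carathéodory–Fejér approximation. Put $h=2/V$ and
$$\kappa(v)=w(v)\,\chi\Big(\frac{|v|-V}h\Big)+\frac m{2h}\,\beta\Big(\frac{|v|-V}h\Big).$$
Since $hw(V)=o(m)$, formula (19) gives, uniformly in $u$,
$$\Big|\int(w-\kappa)\cos(2uv)\,dv\Big|\le m\Big(\Big|\frac2{1-iy}-\int\beta(t)e^{4iyt/s}dt\Big|+o(1)\Big).$$
If $|y|\le\sqrt s$, the last integral is $1+o(1)$, and $|2/(1-iy)-1|=1$. If $|y|>\sqrt s$, then $2/(1-iy)=o(1)$, and the integral has modulus at most $1$. So the right side is at most $(1+o(1))m$.

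Fix $K\ge1$. Since eventually $\delta\ge1/2$, and since $m/h\asymp sw(V)$, the function $G_0=\kappa e^{v^2/2}$ satisfies (9) with $B\asymp mVe^{V^2/2}$. It vanishes for $|v|\ge V+h$.

Let $G$ be given by Lemma 4. The difference $G-G_0$ is supported in $V+Kh\le|v|\le V+(K+1)h$. On this set $e^{-v^2/2}\le e^{-V^2/2-2K}$. Therefore
$$b(G)\le m\big(1+o(1)+C(1+K)^2e^{-2K}\big),$$
$$\frac{Q(G)}n\le C_K\frac{m^2V^2e^{V^2}}n\le C_Km^2e^{-\sqrt s}.$$
Apply (5), let $n\to\infty$, and then let $K\to\infty$. This gives $\limsup\mathcal E/m^2\le1$.

*Lower bound.* Let $\xi$ be the law of $u$ under which $y$ is standard Cauchy. Put $\Phi(u)=2Vu+2\arctan y$. For fixed $r\in(0,1)$, define
$$\mu_\pm(du)=\sum_{j\in\mathbb Z}(\pm r)^{|j|}e^{ij\Phi(u)}\,\xi(du).$$
The sum is a Poisson kernel, so $0\le\mu_\pm\le\frac{1+r}{1-r}\xi$.

For $j\ge1$, write $t=2V(v-jV)/s$. Then
$$I_j(v):=\int e^{ij\Phi(u)-2iuv}\xi(du)=\frac1\pi\int\frac{(1+iy)^{j-1}}{(1-iy)^{j+1}}e^{-iyt}\,dy .$$
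Closing the contour in the upper half-plane shows that $I_j(v)=0$ for $v\le jV$. The terms with negative index are handled by complex conjugation. Hence $\mu_\pm$ are probability measures, and $\hat\mu_+=\hat\mu_-$ on $[-V,V]$.

For $t>0$, Fourier inversion gives $I_1=2te^{-t}$. By (19), $\int wI_1\sim m/2$. For $j\ge3$ we have $|\int wI_j|\le\int_{3V}^\infty w=o(m)$. Using (4), we conclude that
$$T(\mu_+)-T(\mu_-)=4\sum_{j\ge1\text{ odd}}r^j\operatorname{Re}\int wI_j\sim2rm.$$

The tail condition of Lemma 7 holds because $\xi(|u|>n^{1/4})\le Vn^{-1/4}$. That lemma gives $\liminf\mathcal E/m^2\ge r^2$. Let $r\uparrow1$ and use (18). ∎

## 6. Proof of Theorem 3

Constants now depend on the fixed $\lambda>1$. We have
$$\mathbb EU=\sum_jx_j\int_1^se^{-rx_j}dr,\qquad\operatorname{Var}U\le\lambda n.$$
Accordingly, replace $e^{-su^2}$ by $\int_1^se^{-ru^2}dr$, and replace $w$ by
$$\tilde w(v)=\int_1^s(\pi r)^{-1/2}e^{-v^2/r}dr\asymp(1+|v|)^{-2}e^{-v^2/s}.$$

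Under the priors of Lemma 5, $U$ is within $1$ of a binomial variable with mean $n\int\tilde w\hat\mu_\pm\le\lambda n$. So the proofs of (5) and (13) apply, changing only the constant in front of $1/n$. Terms of order $1/n$ are negligible because $2/s<1$. Take $V^2=\log(n/L)$.

*Upper bound.* Let $G_0=\tilde we^{v^2/2}$, $h=2/(\delta V)$ and $K=0$. Differentiation under the integral gives $|G_0^{(j)}|\lesssim(1+|v|)^jG_0$ for $j\le2$. For $0\le v\le V$ and large $V$,
$$\frac{G_0(v)}{G_0(V)}\lesssim(1+V-v)^2e^{-\delta V(V-v)/2}\le e^{-(V-v)/(2h)}.$$
Also $G_0\asymp G_0(V)$ on $[V,V+h]$. So (9) holds with $B\asymp V^{-2}e^{\delta V^2/2}$. Lemma 4 gives
$$b(G)^2\lesssim\Big(\int_V^\infty\tilde w\Big)^2\asymp L^{-3}e^{-2V^2/s},\qquad\frac{Q(G)}n\lesssim\frac{B^2}n\asymp L^{-3}e^{-2V^2/s}.$$

*Lower bound.* Take $\nu$ from (16) with $\theta=\beta$ and $h=1/V$. By Lemma 6(a), $\|\nu\|^2+nD(\nu,\rho_V)\lesssim1$. Moreover $\int\tilde w\hat\nu\asymp V^{-3}e^{-V^2/s}$. So (13) gives $\mathcal U\gtrsim L^{-3}e^{-2V^2/s}$.

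Since $e^{-2V^2/s}=(L/n)^{2/s}$, the theorem follows. ∎

## References

1. R. Askey and S. Wainger, Mean convergence of expansions in Laguerre and Hermite series, *Amer. J. Math.* 87 (1965), 695–708.
2. F. Camerlenghi, S. Favaro, Z. Naulet and F. Panero, Optimal disclosure risk assessment, *Ann. Statist.* 49 (2021), 723–744; arXiv:1902.05354.
3. E. Eriksson, The unseen species problem revisited, arXiv:2602.08769 (2026).
4. B. Muckenhoupt, Mean convergence of Hermite and Laguerre series II, *Trans. Amer. Math. Soc.* 147 (1970), 433–460.
5. A. Orlitsky, A. T. Suresh and Y. Wu, Optimal prediction of the number of unseen species, *Proc. Natl. Acad. Sci. USA* 113 (2016), 13283–13288.
6. Y. Polyanskiy and Y. Wu, Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens, arXiv:1902.05616.
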